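\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\mix}{\mathrm{mix}}

\newtheorem*{thmA}{Theorem A}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[The K\"unneth formula via the maximum principle]
{The K\"unneth formula in Floer homology via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oancea's K\"unneth formula for the Floer
(co)homology of manifolds with restricted contact type boundary. It rests
on one observation. On a product of two completions, with radial
coordinates $r_1$ and $r_2$, the function $\max(3r_1,3r_2,2r_1+2r_2)$ obeys
a maximum principle along the continuation trajectories between split
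Hamiltonians and Hamiltonians that are linear at infinity. We also make
explicit two algebraic hypotheses without which the formula fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^{2m}$ be a compact symplectic manifold with restricted contact type
boundary, that is, a Liouville domain. Viterbo~\cite{V} associated to it
Floer homology and cohomology groups, together with maps
\[
c_*:H_{m+*}(M,\partial M)\longrightarrow FH_*(M),\qquad
c^*:FH^*(M)\longrightarrow H^{m+*}(M,\partial M).
\]
The groups are a direct and an inverse limit over Hamiltonians on the
completion $\widehat M$. They are graded by $\ZZ/2\nu_M\ZZ$, where $\nu_M$
is the minimal Chern number. The subject of this paper is the following
theorem of Oancea~\cite{O}. In its statement $p\in\ZZ/2\nu_M\ZZ$ and
$q\in\ZZ/2\nu_N\ZZ$, while $k$ and $p+q$ are read modulo
$2\gcd(\nu_M,\nu_N)$.

\begin{thmA}[K\"unneth formula]
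Let $M^{2m}$ and $N^{2n}$ be Liouville domains.
\begin{enumerate}
\item[(a)] For any coefficient ring $A$ there are complexes $P$, $Q$ of
free $A$-modules such that $P$, $Q$ and $P\otimes Q$ compute $FH_*(M)$,
$FH_*(N)$ and $FH_*(M\times N)$. If $A$ is hereditary (for instance a
field, $\ZZ$, or any principal ideal domain), there is a noncanonically
split exact sequence
\begin{multline}\label{eq:kunneth}
0\to\bigoplus_{p+q=k}FH_p(M)\otimes FH_q(N)\to FH_k(M\times N)\\
\to\bigoplus_{p+q=k-1}\Tor_1^A\big(FH_p(M),FH_q(N)\big)\to0 .
\end{multline}
The maps $c_*$ define a morphism from the K\"unneth sequence of
$(M,\partial M)\times(N,\partial N)$ to~\eqref{eq:kunneth}.

\item[(b)] Over any field, $FH^*(M\times N)$ is the completed tensor
product of the inverse limits $FH^*(M)$ and $FH^*(N)$. The resulting map
\begin{equation}\label{eq:coh}
\bigoplus_{p+q=k}FH^p(M)\otimes FH^q(N)\longrightarrow FH^k(M\times N)
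\end{equation}
is injective, and the maps $c^*$ intertwine it with the K\"unneth
isomorphism of $(M,\partial M)\times(N,\partial N)$. It is bijective if and
only if the nonzero summands on the left are finite in number and each has
a finite dimensional factor.
\end{enumerate}
\end{thmA}

The statement in~\cite{O} mentions neither the hypothesis on $A$
for~\eqref{eq:kunneth} nor the finiteness condition for~\eqref{eq:coh}.
Both come from the algebra, and we show in \S\ref{sec:examples} that the
theorem is false if either is omitted.

The theorem is not immediate for the following reason. The Floer complex of
a split Hamiltonian $H(x)+K(y)$ with a split almost complex structure is a
tensor product, but such data do not behave at infinity as the definition
of $FH_*(M\times N)$ requires. Oancea deforms $H+K$ in several stages into
an admissible Hamiltonian. He estimates the actions of all the orbits so
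created, and confines trajectories in a window of action by Gromov's
monotonicity lemma. Gao~\cite{Gao} adapts this method to wrapped Floer
cohomology. Other comparisons between split and admissible data are due to
McLean~\cite[Theorem~4.1]{McL}, Abouzaid and Sylvan~\cite[Appendix~A]{ASy}
and, for products with a disc, Bro\'ci\'c and Cant~\cite{BC}.

The work closest to ours is Groman's~\cite[\S1.1]{Gr}. He observes that
split and admissible Hamiltonians can be interleaved, so that the formula
follows once continuation maps exist in both directions. He obtains these
maps from his theory of dissipative Floer data on geometrically bounded
manifolds, and the difficulty lies in the estimates of that theory.

We keep the interleaving and replace those estimates by
Lemma~\ref{lem:barrier}. At infinity in $\widehat M\times\widehat N$ there
are three regions. Where one radial coordinate dominates, the Floer
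equation splits and that coordinate is subharmonic. Where the two are
comparable, the Hamiltonian is homogeneous and their sum is subharmonic.
The function $\max(3r_1,3r_2,2r_1+2r_2)$ selects the right one of the three
at every point. This lemma is, to our knowledge, the new ingredient. The
almost complex structure is handled by the integrated maximum principle of
Abouzaid and Seidel~\cite{AS}, which we reprove in a few lines. The proof
needs no action filtration, no auxiliary periodic orbits, no monotonicity
lemma and no genericity assumption on the boundaries.

Section~\ref{sec:def} fixes conventions and lists the standard facts that
we use. Theorem~A is proved in Section~\ref{sec:proof}.
Section~\ref{sec:appl} contains an application to capacities and the two
counterexamples.

\section{Definition of Floer homology}\label{sec:def}

On an exact symplectic manifold with $\omega=d\lambda$, define the
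Liouville and Hamiltonian vector fields by $\iota_Z\omega=\lambda$ and
$\iota_{X_H}\omega=dH$. A \emph{pair} $(H,J)$ consists of a Hamiltonian and
a compatible almost complex structure, both depending on $t\in\Ss^1$. A
\emph{homotopy} is a family of pairs depending on $s\in\RR$ and constant
near $\pm\infty$. A \emph{trajectory} is a solution of
\begin{equation}\label{eq:floer}
u_s+J(u_t-X_H)=0,\qquad (s,t)\in\RR\times\Ss^1,
\end{equation}
that converges to $1$-periodic orbits as $s\to\pm\infty$. As in~\cite{O},
all orbits are taken contractible. We write $|v|^2=\omega(v,Jv)$. The
$t$-independent solutions are the gradient lines $u_s=\nabla H$.

A pair is \emph{regular} if it has finitely many $1$-periodic orbits, all
nondegenerate, and the linearization of~\eqref{eq:floer} is onto at every
trajectory. A homotopy between regular pairs is regular if the last
condition holds. We use the following basic facts~\cite{Sa,FH}. They are
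valid whenever the trajectories involved stay in a fixed compact set.

\begin{enumerate}
\item[(F1)] A regular pair has a Floer complex $FC_*(H,J)$, free on its
orbits, with homology $FH_*(H,J)$. A homotopy between regular pairs becomes
regular after a small compactly supported perturbation. It then defines a
continuation map from the complex at $-\infty$ to the complex at $+\infty$.
Constant homotopies give the identity. In homology, continuation maps are
invariant under deformation of the homotopy, and concatenation corresponds
to composition.

\item[(F2)] If $(H,J^1)$ and $(K,J^2)$ are regular pairs on two manifolds,
then the \emph{split pair} $(H+K,J^1\oplus J^2)$ on the product is regular
and
\[
FC_*(H+K,J^1\oplus J^2)=FC_*(H,J^1)\otimes FC_*(K,J^2).
\]
A product of regular homotopies induces the tensor product of the
continuation maps. Indeed, trajectories are pairs of trajectories and the
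linearized operators are direct sums, so indices add and determinant lines
multiply. Tensor products and degree shifts carry the usual signs.
\end{enumerate}

Now let $M$ be a Liouville domain. The flow of $Z$ embeds
$\partial M\times(0,\infty)$ in $\widehat M$. The second coordinate,
extended by zero, is a proper continuous function
$r:\widehat M\to[0,\infty)$ with $M=\{r\le1\}$. Where $r$ is positive it is
smooth and $dr(Z)=r$. A pair is \emph{admissible}, of \emph{slope}
$a\ge0$, if outside a compact set
\begin{equation}\label{eq:adm}
H=ar,\qquad dr\circ J=-\lambda .
\end{equation}
Note that then $\nabla r=Z$. The slope of a regular admissible pair is
required to be positive and not the period of a closed Reeb orbit. A
homotopy of admissible pairs is \emph{monotone} if $\partial_sa\ge0$. Here
and below, the exceptional compact sets are independent of all parameters.
The usual maximum principle makes (F1) applicable, and one sets
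\[
FH_*(M)=\varinjlim FH_*(H,J),\qquad FH^*(M)=\varprojlim FH^*(H,J).
\]
The limits run over regular admissible pairs, preordered by slope, and
$FH^*(H,J)$ is the cohomology of the dual complex. The groups do not change
if $\partial M$ is replaced by another hypersurface of $\widehat M$ that is
a graph over it along $Z$; see~\cite{V,Se}.

\begin{enumerate}
\item[(F3)] Let $(H,J)$ be a $t$-independent admissible pair such that $H$
is Morse and $\nabla H$ is Morse--Smale. For small $\delta>0$ the pair
$(\delta H,J)$ is regular, and its Floer complex is the Morse complex of
the flow of $\nabla H$~\cite{SZ,V}. This complex computes
$H_{m+*}(M,\partial M)$.
\end{enumerate}
The map $c_*$ is the canonical map $FH_*(\delta H,J)\to FH_*(M)$, and $c^*$
is defined dually.

These are the groups and maps of~\cite{V,O}, presented as in~\cite{Se}. The
cofinal families used there are, up to additive constants, sequences of
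admissible pairs with slopes tending to infinity. The inclusion of the
subcomplex of small action, which defines $c_*$ there, is a continuation
map from a Hamiltonian of small slope.

\section{Proof of Theorem A}\label{sec:proof}

We use the subscripts $1$ and $2$ for the Liouville forms, Liouville fields
and radial coordinates of $\widehat M$ and $\widehat N$. On
$V=\widehat M\times\widehat N$ we put $\lambda=\lambda_1+\lambda_2$ and
$Z=Z_1+Z_2$. To round the corner of $M\times N$, fix a function $f$ on the
quadrant $[0,\infty)^2$, homogeneous of degree one and smooth away from the
origin, such that
\begin{gather}
\max(r_1,r_2)\le f(r_1,r_2)\le r_1+r_2,\label{eq:sandwich}\\
f=r_1\ \text{ if } r_2\le\tfrac23r_1,\qquad
f=r_2\ \text{ if } r_1\le\tfrac23r_2.\notag
\end{gather}
The function $r=f(r_1,r_2)$ on $V$ is proper. Where it is positive it is
smooth and $dr(Z)=r$. Hence $W=\{r\le1\}$ is a Liouville domain with
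completion $V$ and radial coordinate $r$. By definition
$FH_*(M\times N)=FH_*(W)$.

\medskip

\noindent{\bf I. The exact sequence.} We introduce a class of pairs on $V$
in which both the split Hamiltonians and the admissible ones are cofinal.

\medskip

a. We begin with the classical computation behind the maximum principle.
For Hamiltonians that are homogeneous but not radial, compare
Ritter~\cite[Appendix~C]{R}.

\begin{lem}\label{lem:identity}
Let $u$ be a local solution of~\eqref{eq:floer} for a homotopy $(L,J)$ on
an exact symplectic manifold, and put $\beta=u^*\lambda+L(u)\,dt$. Then
\[
d\beta=\big(|u_s|^2+(\partial_sL)(u)\big)\,ds\wedge dt .
\]
Suppose that along $u$ a function $\varphi$ satisfies
\begin{equation}\label{eq:three}
d\varphi\circ J=-\lambda,\qquad d\varphi(X_L)=0,\qquad dL(Z)=L .
\end{equation}
Then $\rho=\varphi\circ u$ satisfies $\beta=\rho_s\,dt-\rho_t\,ds$. In
particular $\rho$ is subharmonic if $\partial_sL\ge0$ along $u$.
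\end{lem}

\begin{proof}
Equation~\eqref{eq:floer} says that $u_t-X_L=Ju_s$. The first formula
follows from
\[
\omega(u_s,u_t)+dL(u_s)=\omega(u_s,u_t-X_L)=|u_s|^2 .
\]
Under~\eqref{eq:three} we have $\lambda(X_L)=-dL(Z)=-L$. Therefore
\[
\rho_s=\lambda(u_t-X_L)=\lambda(u_t)+L(u),\qquad
\rho_t=d\varphi(Ju_s+X_L)=-\lambda(u_s).
\]
This is the second formula, and it gives $d\beta=\Delta\rho\,ds\wedge dt$.
\end{proof}

b. We now define the enlarged class and confine its trajectories.

\begin{defi}
A pair $(L,J)$ on $V$ is \emph{mixed} if outside a compact set
\begin{equation}\label{eq:mixed}
L=H+K+cr,\qquad J=J^1\oplus J^2,
\end{equation}
where $c\ge0$ and $(H,J^1)$, $(K,J^2)$ are admissible pairs on
$\widehat M$, $\widehat N$ of slopes $a,b\ge0$. Its \emph{profile} is the
function $\ell=ar_1+br_2+cf(r_1,r_2)$ on the quadrant. A homotopy of such
data is \emph{monotone} if $\partial_s\ell\ge0$.
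\end{defi}

The individual coefficients $a$, $b$, $c$ may decrease along a monotone
homotopy. Consider the proper function
\[
\psi=\max(3r_1,\ 3r_2,\ 2r_1+2r_2):V\longrightarrow[0,\infty).
\]

\begin{lem}\label{lem:barrier}
Let $(L,J)$ be a monotone mixed homotopy, possibly constant. Choose $B>0$
such that~\eqref{eq:mixed} holds on $\{\psi>B\}$, and such that $(H,J^1)$
and $(K,J^2)$ have the form~\eqref{eq:adm} on $\{r_1>B/6\}$ and
$\{r_2>B/6\}$ respectively. Then every trajectory $u$ with asymptotic
orbits in $\{\psi\le B\}$ is contained in $\{\psi\le B\}$.
\end{lem}

\begin{proof}
Otherwise $\psi\circ u$ attains a maximum $\mu>B$. Among the functions
$3r_1$, $3r_2$, $2r_1+2r_2$ choose one, say $\phi$, for which the compact
set $E=\{\phi\circ u=\mu\}$ is nonempty. Since $\phi\le\psi$, the points of
$E$ are maxima of $\phi\circ u$, and $\phi=\psi$ on $u(E)$. We claim that
$\phi\circ u$ is subharmonic near $E$.

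Suppose $\phi=3r_1$. On $u(E)$ we have $r_1=\mu/3$ and $r_2\le r_1/2$. So
near $u(E)$ we have $r=r_1$ and
\[
L=(a+c)\,r_1+K,\qquad J=J^1\oplus J^2 .
\]
Thus near $E$ the first component of $u$ solves the Floer equation of
$((a+c)r_1,J^1)$ on $\widehat M$. The coefficient $a+c=\ell(1,0)$ is
nondecreasing in $s$, and Lemma~\ref{lem:identity} applies on $\widehat M$
with $\varphi=r_1$. The case $\phi=3r_2$ is symmetric.

Suppose $\phi=2r_1+2r_2$. On $u(E)$ we have $r_1\le2r_2$ and $r_2\le2r_1$,
whence $r_1,r_2\ge\mu/6$. So near $u(E)$ we have
\[
L=\ell(r_1,r_2),\qquad d(r_1+r_2)\circ J=-\lambda .
\]
The homogeneity of $\ell$ gives $dL(Z)=L$. The field $X_L$ is a combination
of $X_{r_1}$ and $X_{r_2}$, so it annihilates $r_1$ and $r_2$. Since
$\partial_s\ell\ge0$, Lemma~\ref{lem:identity} applies on $V$ with
$\varphi=r_1+r_2$.

This proves the claim. By the strong maximum principle $E$ is open. But
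$\RR\times\Ss^1$ has no nonempty compact open subset.
\end{proof}

Two mixed pairs with profiles $\ell_-\le\ell_+$ are joined by a monotone
homotopy, which is unique up to deformation. Indeed, one can interpolate
linearly in $L$, $H$, $K$, $c$, and the choices of $J^1$, $J^2$ and then
$J$ form contractible spaces. Monotone mixed homotopies are stable under
concatenation and under compactly supported perturbation. The constant $B$
can be chosen uniformly in compact families, and independently of the
gluing length in a concatenation. Thus (F1) applies, and we can form
\[
FH_*^{\mix}=\varinjlim FH_*(L,J)
\]
over all regular mixed pairs, preordered by their profiles.
By~\eqref{eq:sandwich} every profile satisfies
\begin{equation}\label{eq:cofinal}
\ell\le(a+b+c)\,f\le(a+b+c)(r_1+r_2).
\end{equation}

Choose regular admissible pairs $(H_i,J^1_i)$ and $(K_i,J^2_i)$, $i\ge0$,
on the two factors, with slopes increasing to infinity. Denote their Floer
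complexes by $C_i$ and $D_i$, and fix continuation maps $C_i\to C_{i+1}$
and $D_i\to D_{i+1}$. By~\eqref{eq:cofinal} the associated split pairs are
cofinal among mixed pairs; in particular the preorder is directed. By (F2),
\begin{equation}\label{eq:split}
\varinjlim H_*(C_i\otimes D_i)\xrightarrow{\ \sim\ }FH_*^{\mix}.
\end{equation}

\medskip

c. An admissible pair for $W$ can fail to be mixed only because its almost
complex structure is not split at infinity. The next lemma, a form
of~\cite[Lemma~7.2]{AS}, shows that this is immaterial.

\begin{lem}\label{lem:escape}
Let $(L,J)$ be a homotopy on $V$ and let $R>0$. Suppose that $L=c(s)\,r$ on
$\{r\ge R\}$ with $c'\ge0$, and that $dr\circ J=-\lambda$ on
$\{R\le r\le R+1\}$. Then every trajectory $u$ with asymptotic orbits in
$\{r<R\}$ is contained in $\{r\le R\}$.
\end{lem}

\begin{proof}
Let $\rho=r\circ u$. Take a smooth nondecreasing function $\chi$ that
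vanishes exactly on $(-\infty,R]$ and is constant on $[R+1,\infty)$. The
form $\chi(\rho)\beta$ has compact support, so Stokes' theorem and
Lemma~\ref{lem:identity} give
\[
0=\int d\big(\chi(\rho)\beta\big)
=\int\Big(\chi'(\rho)(\rho_s^2+\rho_t^2)
+\chi(\rho)\big(|u_s|^2+c'\rho\big)\Big)\,ds\,dt .
\]
All terms are nonnegative. Hence $\rho_s=0$ on the bounded open set
$\{\rho>R\}$. Since $\rho=R$ on its boundary, this set is empty.
\end{proof}

Let $(L,J)$ be a regular admissible pair for $W$ of slope $c$, having the
form~\eqref{eq:adm} on $\{r\ge R\}$. Its orbits lie in $\{r<R\}$. Choose a
compatible $\widetilde J$ that equals $J$ on $\{r\le R+1\}$ and is split as
in~\eqref{eq:mixed} outside a compact set. By Lemma~\ref{lem:escape} the
pairs $(L,J)$ and $(L,\widetilde J)$ have the same trajectories. So
$(L,\widetilde J)$ is a regular mixed pair of profile $cf$, and
\[
FC_*(L,J)=FC_*(L,\widetilde J).
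\]
In the same way, a regular monotone homotopy of admissible pairs can be
made mixed without changing its trajectories. Applied to a constant
homotopy, this shows that the map $FH_*(L,J)\to FH_*^{\mix}$ is independent
of $\widetilde J$. In general it shows that the admissible and mixed
continuation maps agree. The pairs $(L,\widetilde J)$ are cofinal
by~\eqref{eq:cofinal}, and therefore
\begin{equation}\label{eq:radial}
FH_*(W)\xrightarrow{\ \sim\ }FH_*^{\mix}.
\end{equation}

\medskip

d. The rest is algebra. A direct limit of split exact sequences need not
split, so we pass to the limit on the chain level. Put $P_0=C_0$, and
inductively let $P_{i+1}$ be the mapping cylinder of the composite
$P_i\to C_i\to C_{i+1}$. The projections $P_i\to C_i$ are homotopy
equivalences, and they carry the inclusions $P_i\subset P_{i+1}$ to the
continuation maps. So $P=\bigcup P_i$ is a complex of free modules with
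homology $FH_*(M)$. Define $Q=\bigcup Q_i$ from the $D_i$ in the same way.
By~\eqref{eq:split} and~\eqref{eq:radial}, over any ring,
\begin{equation}\label{eq:main}
H_*(P\otimes Q)=\varinjlim H_*(P_i\otimes Q_i)
\simeq\varinjlim H_*(C_i\otimes D_i)\simeq FH_*(W).
\end{equation}

For complexes of free modules over a hereditary ring, the algebraic
K\"unneth theorem (\cite[VI.3]{CE}, \cite[VI.9.13]{D}) gives a natural
exact sequence
\[
0\to H(P)\otimes H(Q)\to H(P\otimes Q)\to\Tor_1^A\big(H(P),H(Q)\big)\to0,
\]
whose map to the $\Tor$ term has degree $-1$. It splits, because each
complex is the direct sum of the projective resolutions
(boundaries)$\,\to\,$(cycles) of its homology modules. The theorem and its
proof are the same for cyclic gradings. Together with~\eqref{eq:main} it
yields~\eqref{eq:kunneth}.

\medskip

\noindent{\bf II. Compatibility with $c_*$.} We need the classical
reduction to Morse theory (compare~\cite{SZ}) for a homotopy as well as for
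a single pair, so we include a proof.

\begin{lem}\label{lem:morse}
Let $(L_s,J_s)$ be a $t$-independent monotone mixed homotopy between Morse
functions with finitely many critical points. For small $\delta>0$, every
trajectory of $(\delta L_{\delta s},J_{\delta s})$ that joins critical
points is independent of $t$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:barrier} these trajectories lie in a compact set that
does not depend on $\delta$. Integrating $d\beta$ shows that their energy
$\int|u_s|^2$ is $O(\delta)$. Suppose that there are $t$-dependent
trajectories $u^j$ with $\delta_j\to0$. Translate $u^j$ and its equation in
$s$ so that $|u^j_t|$, measured in a fixed metric, attains its maximum
$\mu_j>0$ on $\{0\}\times\Ss^1$. Exactness excludes bubbling. After passing
to a subsequence, $u^j$ converges in $C^\infty_{\mathrm{loc}}$ to a
constant $z$, and the translated almost complex structures converge locally
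to one that is independent of $s$.

Work in a chart around $z$ and differentiate~\eqref{eq:floer} in $t$. The
fields $v^j=u^j_t/\mu_j$ satisfy $v^j_s+J(u^j)v^j_t+S_jv^j=0$, with
$S_j\to0$ in $C^\infty_{\mathrm{loc}}$. By elliptic estimates a subsequence
converges in $C^\infty_{\mathrm{loc}}$ to a bounded nonzero holomorphic map
$v:\RR\times\Ss^1\to T_zV$. Such a map is constant. But each $v^j$ is a
$t$-derivative, so $v$ has mean zero on $\{0\}\times\Ss^1$. This is a
contradiction.
\end{proof}

Take pairs $(H,J^1)$ and $(K,J^2)$ as in (F3), both of slope $1$, and put
$G=H+K$. For $R$ large we have
\[
G\le3r,\qquad dG(Z)>0,\qquad dr(\nabla G)=r\qquad\text{on }\{r\ge R\}.
\]
The first two relations hold because $G$ and $dG(Z)$ differ from $r_1+r_2$
by bounded functions. For the third, near a given point either $r=r_i$ for
some $i$ and the $i$-th component of $\nabla G$ is $Z_i$, or both radial
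coordinates are large and $\nabla G=Z$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,R+1]$ and
to $1$ on $[R+2,\infty)$. Put $L=G+\chi(r)(3r-G)$. On $\{r\ge R\}$,
\[
dL(Z)=(1-\chi)\,dG(Z)+3\chi r+r\chi'\,(3r-G)>0,
\]
so $L$ and $G$ have the same critical points. Extend $J^1\oplus J^2$ from
$\{r\le R+1\}$ to a $t$-independent $J$ such that $(L,J)$ is admissible for
$W$, and choose a $t$-independent $\widetilde J$ as in I.c. Since
$r_1+r_2\le3f$, there is a $t$-independent monotone mixed homotopy from
$(G,J^1\oplus J^2)$ to $(L,\widetilde J)$ that is constant on
$\{r\le R+1\}$.

For small $\delta$, the $1$-periodic orbits of $\delta G$ and $\delta L$
are the critical points of $G$. Apply Lemma~\ref{lem:morse} to the homotopy
and to its two ends. In all three cases the trajectories are gradient
lines. They cannot leave $\{r<R\}$, because $dr(\nabla G)>0$ on $\{r=R\}$
would prevent their return. So in all three cases they are exactly the
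trajectories of the regular split pair $(\delta G,J^1\oplus J^2)$. Taking
$(\delta H,J^1)$ and $(\delta K,J^2)$ as the terms $i=0$ in I.b, we obtain
\[
C_0\otimes D_0=FC_*(\delta L,\widetilde J)=FC_*(\delta L,J),
\]
and this identification is a mixed continuation map.

The pair $(L,J)$ is as in (F3), so it defines $c_*$ for $W$. The unstable
manifolds of $\nabla G$ are the products of those of $\nabla H$ and
$\nabla K$. Hence the above equality of Morse complexes induces the usual
identification of $H_*(C_0\otimes D_0)$ with
$H_{m+n+*}(M\times N,\partial(M\times N))$. We have thus shown that,
under~\eqref{eq:main}, the inclusion $C_0\otimes D_0\subset P\otimes Q$
induces $c_*$ for the product. The inclusions $C_0\subset P$ and
$D_0\subset Q$ induce $c_*$ for the factors. The naturality of the
algebraic K\"unneth sequence completes the proof of (a).

\medskip

\noindent{\bf III. Cohomology.} Over a field, the dual of a direct limit is
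the inverse limit of the duals. So $FH^k=(FH_k)^\vee$, and $c^*$ is the
transpose of $c_*$. The complexes $C_i$ and $D_i$ are finite dimensional.
Dualizing~\eqref{eq:main} and~\eqref{eq:kunneth} therefore gives
\begin{align*}
FH^k(M\times N)&\simeq\varprojlim_i\bigoplus_{p+q=k}
FH^p(H_i,J^1_i)\otimes FH^q(K_i,J^2_i)\\
&\simeq\prod_{p+q=k}\big(FH_p(M)\otimes FH_q(N)\big)^\vee .
\end{align*}
The inverse limit is, by definition, the completed tensor product in degree
$k$. The map~\eqref{eq:coh} is composed of the inclusions
$E^\vee\otimes F^\vee\subset(E\otimes F)^\vee$ and the inclusion of a
direct sum in a direct product. The former is onto exactly when $E$ or $F$
is finite dimensional. The latter is onto exactly when only finitely many
terms are nonzero. The compatibility with $c^*$ follows by transposing the
result of Part~II. This proves (b). \qed

\section{Applications and examples}\label{sec:appl}

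\subsection{Symplectic capacities}
The proof compares the Floer groups before passing to the limit, and this
gives quantitative information. Use field coefficients and let $M$, $N$ be
connected. Let $\capa(M)$ be the infimum of the slopes of regular
admissible pairs $(H,J)$ for which the fundamental class
$[M]\in H_{2m}(M,\partial M)$ maps to zero in $FH_*(H,J)$. This is the
capacity of~\cite[\S4.3]{O}, expressed by slopes. Biolley and Oancea prove
there that the capacity of a product is at most twice the smaller of the
two capacities. The factor $2$ can be removed; see~\cite{BC}
and~\cite[Appendix~A]{Ca} for related product formulas.

\begin{prop}
The domain $W$ of Section~\ref{sec:proof} satisfies
$\capa(W)=\min\big(\capa(M),\capa(N)\big)$.
\end{prop}

\begin{proof}
By Part~II, the class $[W]$ corresponds to $[M]\otimes[N]$. If $[M]$ dies
at slope $a$, then $[M]\otimes[N]$ dies for a split pair of profile
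$ar_1+\delta r_2\le(a+\delta)f$, with $\delta$ arbitrarily small. Hence
$\capa(W)\le\capa(M)$, and likewise for $N$. If both classes survive at
slope $a$, their tensor product survives for a split pair of profile
$a(r_1+r_2)\ge af$. Hence $\capa(W)\ge a$.
\end{proof}

\subsection{The algebraic hypotheses in Theorem A}\label{sec:examples}
We use Viterbo's theorem in the following form~\cite{Ab}. If $Y$ is a
closed spin manifold, then $FH_*(D^*Y)\simeq H_*(\Lambda_0Y)$, where
$\Lambda_0Y$ is the space of contractible loops.

\medskip

\emph{The sequence~\eqref{eq:kunneth} can fail for $A=\ZZ/4$.} Let
$M=N=D^*\RR P^3$. Since $\RR P^3$ is a Lie group,
$\Lambda_0\RR P^3\simeq\RR P^3\times\Omega S^3$. In degrees $0,1,2,3$ the
groups $FH_*(M)$ are thus $A$, $\ZZ/2$, $A\oplus\ZZ/2$, $A\oplus\ZZ/2$. For
$k=3$ the outer terms of~\eqref{eq:kunneth} have orders $2^{10}$ and $2$.
The middle term is
\[
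H_3(\RR P^3\times\RR P^3;A)\oplus H_1(\RR P^3\times\RR P^3;A)^{\oplus2}.
\]
It has order $2^6\cdot2^4=2^{10}$, whereas exactness would require
$2^{11}$.

\medskip

\emph{The two sides of~\eqref{eq:coh} need not be isomorphic.} Work over
$\ZZ/2$. Let $M=D^*S^3$, so that $FH_p(M)$ is one dimensional for $p=0$ and
$p\ge2$, and zero otherwise. Let $N$ be the Milnor fibre of
$z_0^d+\dots+z_3^d$ with $d$ large. Both theories are $\ZZ$-graded. The
first page of the Morse--Bott spectral sequence for $FH_*(N)$ consists of
$H_{3+*}(N,\partial N)$ and, for each $j\ge1$, a copy of $H_*(\partial N)$
shifted in degree by $2j(4-d)$ plus a fixed constant~\cite[\S5]{KvK}. For
large $d$ these blocks are too far apart to be joined by differentials. So
$FH_q(N)$ is finite dimensional for all $q$, and nonzero for infinitely
many negative $q$. The left side of~\eqref{eq:coh} therefore has countable
dimension. By Part~III the right side is an infinite product of nonzero
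vector spaces, and has uncountable dimension.

\end{document}
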